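\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A Tychonoff theorem for CLP-compactness]{A Tychonoff theorem for CLP-compact spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an arbitrary product of CLP-compact spaces is CLP-compact, provided that each factor is a $k$-space, a Lindel\"of space, a semitopological group, or a space with a separately continuous Mal'tsev operation. In particular, CLP-compactness is fully productive for metrizable spaces and for topological groups. We obtain this by characterizing the spaces whose product with every CLP-compact space is CLP-compact, and by showing that their class is closed under arbitrary products. We also determine the spaces $X$ such that, for every $Y$, each clopen subset of $X\times Y$ is a union of clopen rectangles.
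\end{abstract}

\maketitle

Our terminology follows \cite{engelking}, except that separation axioms are never assumed unless they are mentioned. All spaces are non-empty. Sets that are both closed and open are called \emph{clopen}.

\begin{definition}
We call a space \emph{CLP-compact} when each of its clopen covers admits a finite subcover.
\end{definition}

This notion, studied by \v{S}ostak in \cite{sostak}, generalizes both compactness and connectedness. Since these two properties are productive, the basic problem about it is how much of Tychonoff's theorem survives. Stepr\={a}ns and \v{S}ostak showed in \cite{steprans} that it can fail for two factors. Medini showed in \cite{medini} that it can fail for $X^\omega$ even if it holds for all finite powers of $X$. The strongest positive results that we know of are due to Stepr\={a}ns, for \emph{finitely many} sequential spaces (see \cite{steprans2}), and to Dikranjan, for \emph{pseudocompact} topological groups (see \cite{dikranjan}).

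We will remove both restrictions. Theorem \ref{main} shows that any product of CLP-compact $k$-spaces, Lindel\"of spaces, semitopological groups and spaces with a separately continuous Mal'tsev operation is CLP-compact, and that it remains so after multiplication by any further CLP-compact space. Behind this is an internal characterization of the spaces whose product with every CLP-compact space is CLP-compact (Theorem \ref{characterization}), together with the fact that arbitrary products of such spaces are again of this kind (Theorem \ref{closed}).

These results are modelled on the theorems of Frol\'{\i}k \cite{frolik}, Noble \cite{noble}, Comfort and Ross \cite{comfortross}, and Reznichenko and Uspenskij \cite{reznichenkouspenskij} on products of pseudocompact spaces. The classical proofs rely on the fact that a non-empty open subset of a product contains an open rectangle. Here one needs \emph{clopen} rectangles, which the product topology does not provide. We will produce them by means of theorems of Namioka and Grothendieck on function spaces; for the use of such theorems in the pseudocompact setting, see \cite{reznichenko}. In one respect CLP-compactness turns out to behave better than pseudocompactness, since the latter is not productive for groups with separately continuous multiplication (see \cite{hernandez}).

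The last two sections contain applications. \v{S}ostak asked whether every clopen subset of a product is a union of clopen rectangles. It is shown in \cite{buzyakova} that the answer is negative in general, and positive for $X\times Y$ when $X$ is compact. Theorem \ref{rectangular} identifies exactly the spaces $X$ for which the answer is positive for all $Y$. Finally, we will show that CLP-compact groups are closed under extensions, and we will describe the completely metrizable ones.

Given a CLP-compact space $X$, let $K(X)$ be the Stone space of its Boolean algebra of clopen sets, and let $q_X:X\longrightarrow K(X)$ send each point to the ultrafilter of its clopen neighborhoods. The map $q_X$ is continuous, and it is onto by CLP-compactness. The clopen subsets of $X$ are exactly the preimages of the clopen subsets of $K(X)$.

Let $\langle A_t:t\in T\rangle$ be a family of subsets of a space $X$, and let $\UU$ be an ultrafilter on $T$. A point $x$ is a \emph{$\UU$-limit} of the family if $\{t\in T:V\cap A_t\neq\varnothing\}\in\UU$ for every neighborhood $V$ of $x$. It is a \emph{cluster point} of the family if all these sets of indices are infinite. Thus $x$ is a cluster point if and only if it is a $\UU$-limit for some free ultrafilter $\UU$.

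\begin{lemma}\label{cluster}
In a CLP-compact space, every sequence $\langle A_n:n\in\omega\rangle$ of non-empty clopen sets has a cluster point.
\end{lemma}
\begin{proof}
Otherwise the sequence is locally finite. Then the sets $\bigcup_{n\geq m}A_n$ are clopen, non-empty and decreasing, and their intersection is empty. Their complements form a clopen cover with no finite subcover.
\end{proof}

\section{Clopen subsets of a product}

Given a space $L$, let $C_p(L,2)$ be the set of continuous functions from $L$ to $2=\{0,1\}$, with the topology of pointwise convergence. We will need the following special cases of results from \cite{namioka} and \cite{grothendieck}; for the second, see also Chapter III of \cite{arhangelskii}.

\begin{theorem}[Namioka]\label{namioka}
Let $E$ and $L$ be compact Hausdorff spaces, and let $f:E\times L\longrightarrow 2$ be separately continuous. Then there is a dense $D\subseteq E$ such that $f$ is continuous at every point of $D\times L$.
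\end{theorem}

\begin{theorem}[Grothendieck]\label{grothendieck}
Let $L$ be a compact Hausdorff space, and let $E$ be a compact subspace of $C_p(L,2)$. Then every point in the closure of a set $D\subseteq E$ is the limit of a sequence of points of $D$.
\end{theorem}

\begin{lemma}\label{isolated}
Let $X$ be CLP-compact, let $L$ be compact Hausdorff, and let $E$ be the image of a continuous map $X\longrightarrow C_p(L,2)$.
\begin{enumerate}
\item The isolated points of $E$ are dense in $E$.
\item If $E$ is infinite, then some sequence of isolated points of $E$ converges to a non-isolated point of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $E$ is CLP-compact and has a clopen base, so it is compact. Apply Theorem \ref{namioka} to the evaluation map $E\times L\longrightarrow 2$. If this map is continuous at each point of $\{g\}\times L$ then, by the compactness of $L$, all functions in some neighborhood of $g$ agree with $g$ on the whole of $L$. Hence $g$ is isolated, which proves (1). An infinite compact space has a non-isolated point, so (2) follows from (1) and Theorem \ref{grothendieck}.
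\end{proof}

For the rest of this section, let $P=\prod_{i\in I}X_i$ be a product of CLP-compact spaces. A \emph{clopen rectangle} is a set $\prod_{i\in I}A_i$, where each $A_i$ is clopen in $X_i$ and $A_i=X_i$ for all but finitely many $i$. We will say that a subset of $P$ is \emph{elementary} if it is a finite union of clopen rectangles. The elementary sets are exactly the preimages of clopen sets under the surjection
$$
\prod_{i\in I}q_{X_i}:P\longrightarrow\prod_{i\in I}K(X_i).
$$
In particular they form a Boolean algebra, and every cover of $P$ by elementary sets has a finite subcover.

Given $U\subseteq P$, $J\subseteq I$ and $s\in\prod_{i\in J}X_i$, consider the cross-section
$$
U_s=\Big\{y\in\prod_{i\in I\setminus J}X_i:s\cup y\in U\Big\}.
$$
It is clopen whenever $U$ is. The following condition on $P$ is clearly inherited by subproducts.
\begin{enumerate}
\item[(R)] Every sequence of non-empty clopen rectangles has a cluster point.
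\end{enumerate}

\begin{lemma}\label{onestep}
Assume that $P$ satisfies $\mathrm{(R)}$. Let $U\subseteq P$ be clopen and let $j\in I$. If $U_x$ is elementary for every $x\in X_j$, then $U$ is elementary.
\end{lemma}
\begin{proof}
Let $P'=\prod_{i\neq j}X_i$ and $L=\prod_{i\neq j}K(X_i)$, and let $q:P'\longrightarrow L$ be the natural surjection. Identify $P$ with $X_j\times P'$, and let $\chi$ be the characteristic function of $U$. By assumption, for each $x\in X_j$ there is a unique $g_x\in C_p(L,2)$ such that
$$
g_x(q(y))=\chi(x,y)\quad\textrm{for all }y\in P'.
$$
Since $q$ is onto, the map $x\mapsto g_x$ is continuous. Let $E$ be its image. If $E$ is finite then
$$
U=\bigcup_{g\in E}\{x\in X_j:g_x=g\}\times\{y\in P':g(q(y))=1\}
$$
is elementary. So it is enough to rule out the possibility that $E$ is infinite.

In that case, Lemma \ref{isolated} yields isolated points $h_n$ of $E$ that converge to a non-isolated $h\in E$. Each set $A_n=\{x\in X_j:g_x=h_n\}$ is non-empty and clopen. Since $h_n\neq h$, we can pick a non-empty clopen rectangle
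$$
B_n\subseteq\{y\in P':h_n(q(y))\neq h(q(y))\}.
$$
By (R), the sequence $\langle A_n\times B_n:n\in\omega\rangle$ has a cluster point $(a,b)$. Every neighborhood of $g_a$ contains $h_n$ for infinitely many $n$, so $g_a=h$. Now consider
$$
W=\{(x,y)\in P:\chi(x,y)=\chi(a,y)\}.
$$
This is an open neighborhood of $(a,b)$. But if $(x,y)\in A_n\times B_n$ then $\chi(x,y)=h_n(q(y))\neq h(q(y))=\chi(a,y)$. So $W$ misses every $A_n\times B_n$, which is a contradiction.
\end{proof}

The last paragraph of the next proof is in the spirit of Glicksberg's treatment of infinite products in \cite{glicksberg}.

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $P$ is CLP-compact.
\item $P$ satisfies $\mathrm{(R)}$.
\item Every clopen subset of $P$ is elementary.
\end{enumerate}
\end{proposition}
\begin{proof}
We have already observed that (3) implies (1), and (1) implies (2) by Lemma \ref{cluster}. So assume (2), and let $U\subseteq P$ be clopen.

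First suppose that $I$ is an ordinal $\leq\omega$ and that $U$ is not elementary. Applying Lemma \ref{onestep} to successive subproducts, we can choose the coordinates of a point $x\in P$ one at a time, so that none of the cross-sections $U_{x\upharpoonright n}$ is elementary. If $I$ is finite this is absurd, because the last cross-section is a subset of a one-point space. If $I=\omega$ it is also absurd: either $U$ or its complement is a neighborhood of $x$, so $U_{x\upharpoonright n}$ is empty or the whole subproduct for large $n$. This settles the countable case.

Now let $I$ be arbitrary. Say that $i\in I$ is \emph{essential} for $U$ if there are $u\in U$ and $v\in P\setminus U$ that differ only at $i$. Suppose that the set $F$ of essential coordinates is finite. If two points agree on $F$ and differ at finitely many coordinates, then both or neither belong to $U$. Since $U$ is clopen, the same holds for any two points that agree on $F$. So $U$ is the preimage of a clopen subset of $\prod_{i\in F}X_i$, and it is elementary by the countable case.

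Finally, suppose that there are distinct essential coordinates $i_n$ for $n\in\omega$, witnessed by $u^n\in U$ and $v^n\notin U$. Since $U$ is clopen, there is a countable $J\subseteq I$ containing every $i_n$ such that, for every $n$, all points that agree with $u^n$ on $J$ are in $U$ and all points that agree with $v^n$ on $J$ are outside $U$. Fix any $s\in\prod_{i\in I\setminus J}X_i$. Then $u^n\upharpoonright J$ and $v^n\upharpoonright J$ witness that $i_n$ is essential for $U_s$. But $U_s$ is elementary by the countable case, so it has only finitely many essential coordinates. This contradiction concludes the proof.
\end{proof}

\section{Productive spaces}

\begin{definition}
A space $X$ is \emph{CLP-productive} if $X\times Y$ is CLP-compact for every CLP-compact space $Y$.
\end{definition}

We will characterize these spaces by the following condition on $X$, which is a clopen version of the one used by Frol\'{\i}k in \cite{frolik}.
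\begin{enumerate}
\item[(F)] For every sequence $\langle A_n:n\in\omega\rangle$ of non-empty clopen sets there is an infinite $S\subseteq\omega$ such that the sequence has a $\UU$-limit for every free ultrafilter $\UU$ on $\omega$ with $S\in\UU$.
\end{enumerate}

\begin{proposition}\label{sufficient}
Assume that $X_i$ is CLP-compact and satisfies $\mathrm{(F)}$ for every $i\in I$. Then $Y\times\prod_{i\in I}X_i$ is CLP-compact for every CLP-compact $Y$.
\end{proposition}
\begin{proof}
By Proposition \ref{criterion}, it is enough to find a cluster point for a given sequence of non-empty clopen rectangles $R_n=B_n\times\prod_{i\in I}A_{n,i}$. We can assume that $I\neq\varnothing$. Pick $\{i_k:k\in\omega\}\subseteq I$ such that $A_{n,i}=X_i$ for all $n$ whenever $i$ is outside this set.

By applying (F) to successive subsequences, choose infinite sets $S_0\supseteq S_1\supseteq\cdots$ such that $\langle A_{n,i_k}:n\in\omega\rangle$ has a $\UU$-limit for every free ultrafilter $\UU$ containing $S_k$. Let $S\subseteq\omega$ be infinite and such that each $S\setminus S_k$ is finite. By Lemma \ref{cluster} applied to $\langle B_n:n\in S\rangle$, there is a free ultrafilter $\UU$ on $\omega$ with $S\in\UU$ such that $\langle B_n:n\in\omega\rangle$ has a $\UU$-limit $y$. Since $\UU$ contains every $S_k$, each sequence $\langle A_{n,i}:n\in\omega\rangle$ has a $\UU$-limit $x_i$. A basic neighborhood of $(y,x)$ restricts only finitely many coordinates, hence $(y,x)$ is a $\UU$-limit of $\langle R_n:n\in\omega\rangle$.
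\end{proof}

For the converse we will use a Tychonoff relative of the spaces $X(\FF)$ from \cite{steprans} and \cite{medini}. Let $T$ be a discrete space, and let $D$ be a non-empty set of free ultrafilters on $T$. The cone over $\beta T$ is the compact Hausdorff space obtained from $\beta T\times[0,1]$ by collapsing $\beta T\times\{1\}$ to a point $v$. Define $Y(D)$ as the subspace of this cone which is the image of
$$
(T\times\{0\})\cup(D\times[0,1]).
$$
We will identify $t\in T$ with $(t,0)$. Notice that each such $\{t\}$ is clopen in $Y(D)$, and that $Y(D)\setminus T$ is connected.

\begin{lemma}\label{cone}
Let $T$ and $D$ be as above.
\begin{enumerate}
\item Every clopen $B\subseteq Y(D)$ with $v\in B$ contains $Y(D)\setminus T$, and satisfies $B\cap T\in\UU$ for every $\UU\in D$.
\item Assume that a family $\langle A_t:t\in T\rangle$ of subsets of a space $X$ has no $\UU$-limit for any $\UU\in D$. Then $\langle A_t\times\{t\}:t\in T\rangle$ is locally finite in $X\times Y(D)$.
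\end{enumerate}
\end{lemma}
\begin{proof}
The traces on $T$ of the neighborhoods of $(\UU,0)$ are exactly the members of $\UU$. Together with the connectedness of $Y(D)\setminus T$, this gives (1).

To prove (2), fix $(x,y)\in X\times Y(D)$. Unless $y=(\UU,0)$ for some $\UU\in D$, the point $y$ has a neighborhood containing at most one element of $T$, and we are done. If $y=(\UU,0)$, pick a neighborhood $V$ of $x$ such that $S=\{t\in T:V\cap A_t=\varnothing\}\in\UU$, and a neighborhood $W$ of $y$ such that $W\cap T=S$. Then $V\times W$ misses every $A_t\times\{t\}$.
\end{proof}

\begin{theorem}\label{characterization}
The following are equivalent for a space $X$.
\begin{enumerate}
\item $X$ is CLP-productive.
\item $X\times Y$ is CLP-compact for every CLP-compact Tychonoff space $Y$.
\item $X$ is CLP-compact and satisfies $\mathrm{(F)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{sufficient}. Assume (2). Taking a one-point $Y$ shows that $X$ is CLP-compact. Suppose that $\langle A_n:n\in\omega\rangle$ witnesses the failure of (F), and let $D$ be the set of all free ultrafilters $\UU$ on $\omega$ for which this sequence has no $\UU$-limit. Then every infinite subset of $\omega$ belongs to some member of $D$. By Lemma \ref{cone}(1), every clopen neighborhood of $v$ in $Y(D)$ has finite complement, so $Y(D)$ is CLP-compact. On the other hand, $X\times Y(D)$ is not CLP-compact by Lemma \ref{cone}(2) and Lemma \ref{cluster}. This contradicts (2).
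\end{proof}

\begin{theorem}\label{closed}
Every product of CLP-productive spaces is CLP-productive.
\end{theorem}
\begin{proof}
Combine Theorem \ref{characterization} with Proposition \ref{sufficient}.
\end{proof}

\section{$k$-spaces and Lindel\"of spaces}

By a \emph{$k$-space} we mean a space in which a set is closed as soon as its trace on each compact subspace is closed in that subspace. All sequential spaces, and in particular all metrizable spaces, are $k$-spaces. So are all locally compact spaces and all \v{C}ech-complete spaces.

\begin{proposition}\label{kspaces}
Every CLP-compact $k$-space is CLP-productive.
\end{proposition}
\begin{proof}
We will verify (F). Let $\langle A_n:n\in\omega\rangle$ be a sequence of non-empty clopen sets. Suppose that each compact set meets $A_n$ for only finitely many $n$. Then the open sets $\bigcup_{n\geq m}A_n$ have closed traces on all compact sets, so they are clopen. They are non-empty and decreasing, and their intersection is empty because singletons are compact. This contradicts CLP-compactness.

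So there is a compact $C$ such that $S=\{n\in\omega:C\cap A_n\neq\varnothing\}$ is infinite. Pick $c_n\in C\cap A_n$ for $n\in S$. If $\UU$ is an ultrafilter containing $S$, then the points $c_n$ converge along $\UU$ to some point of $C$, which is a $\UU$-limit of the sets $A_n$.
\end{proof}

The remaining classes of spaces will be shown to have a stronger property. It is a clopen counterpart of Ishii's $w$-compactness (see \cite{ishii}).

\begin{definition}
A space $X$ is \emph{CLP-proper} if every open cover of $X$ has a finite subfamily whose union meets every non-empty clopen subset of $X$.
\end{definition}

Compact spaces and connected spaces are CLP-proper, and so are non-empty clopen subspaces of CLP-proper spaces. A CLP-proper space is CLP-compact: if the cover consists of clopen sets, then the complement of the union of the finite subfamily is clopen, hence empty.

\begin{lemma}\label{limits}
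A space $X$ is CLP-proper if and only if every family $\langle A_t:t\in T\rangle$ of non-empty clopen sets has a $\UU$-limit for every ultrafilter $\UU$ on $T$. In particular, CLP-proper spaces are CLP-productive.
\end{lemma}
\begin{proof}
If there is no $\UU$-limit, then $X$ is covered by the open sets $V$ such that $\{t\in T:V\cap A_t=\varnothing\}\in\UU$. The union of finitely many of them always misses some $A_t$, so $X$ is not CLP-proper.

Conversely, let $\VV$ be an open cover witnessing that $X$ is not CLP-proper. Let $T=[\VV]^{<\omega}$, and for $t\in T$ pick a non-empty clopen $A_t$ disjoint from $\bigcup t$. Let $\UU$ be an ultrafilter on $T$ that contains $\{t\in T:V\in t\}$ for every $V\in\VV$. No point of any $V\in\VV$ is a $\UU$-limit of this family.

The last statement follows from Theorem \ref{characterization}.
\end{proof}

\begin{proposition}\label{lindelof}
Every CLP-compact Lindel\"of space is CLP-proper.
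\end{proposition}
\begin{proof}
It is enough to consider a countable open cover $\{V_n:n\in\omega\}$. If for every $n$ some non-empty clopen $A_n$ missed $V_0\cup\cdots\cup V_n$, then $\langle A_n:n\in\omega\rangle$ would have no cluster point, contrary to Lemma \ref{cluster}.
\end{proof}

\section{Groups and Mal'tsev operations}

A \emph{semitopological group} is a group with a topology in which multiplication is separately continuous. A \emph{Mal'tsev operation} on $X$ is a map $M:X^3\longrightarrow X$ such that $M(x,y,y)=M(y,y,x)=x$ for all $x,y\in X$. We will treat both structures at once, using the following notion.

\begin{definition}
Let $X$ be a space and $a\in X$. A map $m:X\times X\longrightarrow X$ is a \emph{subtraction at $a$} if the following conditions hold.
\begin{itemize}
\item $m(x,a)=x$ and $m(x,x)=a$ for every $x\in X$.
\item For every $y\in X$, the map $x\mapsto m(x,y)$ is continuous.
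\item For every $x\in X$ and every clopen $A\subseteq X$, the set $\{y\in X:m(x,y)\in A\}$ is clopen.
\end{itemize}
\end{definition}

If $M$ is a separately continuous Mal'tsev operation, then $m(x,y)=M(x,y,a)$ is a subtraction at $a$. Since inversion in a semitopological group need not be continuous, for groups we will use the following theorem from \cite{ellis}.

\begin{theorem}[Ellis]\label{ellis}
Every compact Hausdorff semitopological group is a topological group.
\end{theorem}

\begin{lemma}\label{groupsubtraction}
Let $G$ be a CLP-compact semitopological group. Then $K(G)$ is a topological group in such a way that $q_G$ is a homomorphism. Furthermore, $G$ has a subtraction at each of its points.
\end{lemma}
\begin{proof}
Write $q=q_G$. Observe that $q(x)=q(x')$ if and only if no clopen set separates $x$ from $x'$. Since translations are homeomorphisms, this implies $q(xy)=q(x'y)$ and $q(yx)=q(yx')$ for every $y\in G$. Therefore $q(x)q(y)=q(xy)$ defines a group structure on $K(G)$. Translations of $K(G)$ permute the clopen sets, because translations of $G$ do. So $K(G)$ is a semitopological group, hence a topological group by Theorem \ref{ellis}.

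It follows that $A^{-1}=q^{-1}[q[A]^{-1}]$ is clopen for every clopen $A\subseteq G$. Hence $m(x,y)=xy^{-1}a$ is a subtraction at $a$.
\end{proof}

The next lemma is the main step. Its proof builds a sequence of clopen sets that stays away from $V$, then uses the subtraction to move a cluster point of this sequence into $V$.

\begin{lemma}\label{nearlyopen}
Assume that $X$ is CLP-compact and has a subtraction at $a$. Then for every open neighborhood $V$ of $a$ there is a clopen neighborhood $W$ of $a$ such that $V$ meets every non-empty clopen subset of $W$.
\end{lemma}
\begin{proof}
Let $m$ be a subtraction at $a$, let $q=q_X$, and suppose that the conclusion fails for $V$. We will construct clopen neighborhoods $X=W_0\supseteq W_1\supseteq\cdots$ of $a$ and non-empty clopen sets $B_n\subseteq A_n\subseteq W_n$ such that
$$
A_n\cap V=\varnothing\quad\textrm{and}\quad m[B_n\times W_{n+1}]\subseteq A_n
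$$
for every $n\in\omega$.

Given $W_n$, our assumption yields a non-empty clopen $A_n\subseteq W_n$ that misses $V$. By the third condition in the definition of subtraction, for every $x\in X$ there is a unique $g_x\in C_p(K(X),2)$ such that, for all $y\in X$,
$$
g_x(q(y))=1\quad\textrm{if and only if}\quad m(x,y)\in A_n.
$$
By the second condition and the surjectivity of $q$, the map $x\mapsto g_x$ is continuous. Let $E$ be its image. Since $m(x,a)=x$, the preimage of the open set $\{g\in E:g(q(a))=1\}$ is $A_n$. So this open set is non-empty, and by Lemma \ref{isolated} it contains an isolated point $g$ of $E$. The sets
$$
B_n=\{x\in X:g_x=g\}\quad\textrm{and}\quad W_{n+1}=\{y\in W_n:g(q(y))=1\}
$$
are as required.

By Lemma \ref{cluster}, the sequence $\langle B_n:n\in\omega\rangle$ has a cluster point $y$. Each $W_k$ is closed and contains $B_n$ for all $n\geq k$, so $y\in\bigcap_{k\in\omega}W_k$. Since $m(y,y)=a$, the set $\{x\in X:m(x,y)\in V\}$ is an open neighborhood of $y$. Therefore it contains a point $x$ of some $B_n$. But then $m(x,y)\in A_n\cap V$, which is a contradiction.
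\end{proof}

\begin{theorem}\label{algebraic}
Assume that $X$ is CLP-compact, and that $X$ is a semitopological group or has a separately continuous Mal'tsev operation. Then $X$ is CLP-proper.
\end{theorem}
\begin{proof}
In either case $X$ has a subtraction at every point. Given an open cover, choose for each $a\in X$ a member $V_a$ containing $a$, and let $W_a$ be as given by Lemma \ref{nearlyopen}. By CLP-compactness, $X=\bigcup_{a\in F}W_a$ for some finite $F$. If $A$ is a non-empty clopen set then $A\cap W_a\neq\varnothing$ for some $a\in F$, hence $A\cap V_a\neq\varnothing$.
\end{proof}

\section{The product theorem}

\begin{theorem}\label{main}
Let $\{X_i:i\in I\}$ be any family of CLP-compact spaces. Assume that each $X_i$ satisfies at least one of the following conditions.
\begin{itemize}
\item $X_i$ is a $k$-space.
\item $X_i$ is Lindel\"of.
\item $X_i$ is a semitopological group.
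\item $X_i$ has a separately continuous Mal'tsev operation.
\end{itemize}
Then $P=\prod_{i\in I}X_i$ is CLP-compact, and each clopen subset of $P$ is a finite union of clopen rectangles. Furthermore, $P\times Y$ is CLP-compact for every CLP-compact space $Y$.
\end{theorem}
\begin{proof}
Each $X_i$ is CLP-productive, either by Proposition \ref{kspaces}, or by Lemma \ref{limits} together with Proposition \ref{lindelof} or Theorem \ref{algebraic}. So $P$ is CLP-productive by Theorem \ref{closed}. In particular $P$ is CLP-compact, and its clopen subsets are elementary by Proposition \ref{criterion}.
\end{proof}

\begin{corollary}
Arbitrary products of CLP-compact sequential spaces, and arbitrary products of CLP-compact topological groups, are CLP-compact.
\end{corollary}

The spaces constructed in \cite{medini} show that `Lindel\"of' cannot be replaced by `separable' in Theorem \ref{main}. Nor can `$k$-space' be replaced by `countably compact Tychonoff space'. To see this, take disjoint $D,D'\subseteq\beta\omega\setminus\omega$ such that $\omega\cup D$ and $\omega\cup D'$ are countably compact (see Example 3.10.19 in \cite{engelking}). Then $Y(D)$ and $Y(D')$ are countably compact, and they are CLP-compact as in the proof of Theorem \ref{characterization}. By Lemma \ref{cone}(2), the clopen sets $\{(n,n)\}$ have no cluster point in their product.

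\section{Products with an arbitrary space}

Following \cite{steprans}, we call a product \emph{CLP-rectangular} if all its clopen subsets are unions of clopen rectangles. In this section the factors are not assumed to be CLP-compact. For the analogous problem concerning cozero sets, see \cite{oka} and \cite{ishii}.

\begin{lemma}\label{tube}
Let $X$ be CLP-proper, let $Y$ be any space, and let $U\subseteq X\times Y$ be clopen. Then $B=\{y\in Y:X\times\{y\}\subseteq U\}$ is clopen.
\end{lemma}
\begin{proof}
The set $B$ is closed, being an intersection of cross-sections of $U$. Fix $y\in B$. The open sets $V\subseteq X$ such that $V\times W\subseteq U$ for some neighborhood $W$ of $y$ cover $X$, and they are closed under finite unions. So one such $V$ meets every non-empty clopen subset of $X$. Let $W$ be a corresponding neighborhood of $y$. If $z\in W$ then the clopen set $\{x\in X:(x,z)\notin U\}$ misses $V$, so it is empty. Hence $W\subseteq B$.
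\end{proof}

\begin{theorem}\label{rectangular}
The following are equivalent for a space $X$.
\begin{enumerate}
\item $X\times Y$ is CLP-rectangular for every space $Y$.
\item $X\times Y$ is CLP-rectangular for every Tychonoff space $Y$.
\item Every point of $X$ has a clopen neighborhood which is CLP-proper.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (3), let $U\subseteq X\times Y$ be clopen, and fix $(x,y)\in U$. Let $A$ be a CLP-proper clopen neighborhood of $x$. By intersecting $A$ with a cross-section of $U$, we can make sure that $A\times\{y\}\subseteq U$. Then $B=\{z\in Y:A\times\{z\}\subseteq U\}$ is clopen by Lemma \ref{tube}, and $(x,y)\in A\times B\subseteq U$. So (3) implies (1), which trivially implies (2).

Now assume that (3) fails at $x$. By Lemma \ref{limits}, for every clopen neighborhood $A$ of $x$ there are a family $\langle C_t:t\in T_A\rangle$ of non-empty clopen subsets of $A$ and an ultrafilter $\UU_A$ on $T_A$ such that the family has no $\UU_A$-limit in $A$. Notice that $\UU_A$ must be free, and that there is no $\UU_A$-limit in $X$ either, because $A$ is clopen. We can assume that the sets $T_A$ are pairwise disjoint. Let $T$ be their union, regard each $\UU_A$ as an ultrafilter on $T$, and let $D$ be the set of all the $\UU_A$.

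By Lemma \ref{cone}(2), the set $U=\bigcup_{t\in T}C_t\times\{t\}$ is clopen in $X\times Y(D)$. Clearly $(x,v)\notin U$. Let $A\times B$ be any clopen rectangle containing $(x,v)$. By Lemma \ref{cone}(1), there exists $t\in B\cap T_A$. Then $C_t\times\{t\}\subseteq U\cap(A\times B)$. So the complement of $U$ is not a union of clopen rectangles, and (2) fails.
\end{proof}

In particular, the compact factor in the result from \cite{buzyakova} mentioned at the beginning can be replaced by any CLP-compact Lindel\"of space or semitopological group. By the following corollary, it can even be replaced by any product of such spaces.

\begin{corollary}
Every product of CLP-proper spaces is CLP-proper.
\end{corollary}
\begin{proof}
The product is CLP-compact by Lemma \ref{limits} and Theorem \ref{closed}. So each non-empty clopen set contains a non-empty clopen rectangle by Proposition \ref{criterion}. Therefore it is enough to verify the condition in Lemma \ref{limits} for families of rectangles, and for these a $\UU$-limit can be chosen coordinatewise.
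\end{proof}

\section{The structure of CLP-compact groups}

\begin{theorem}\label{extensions}
Let $H$ be a subgroup of a topological group $G$. If $H$ and the coset space $G/H$ are CLP-compact, then $G$ is CLP-compact.
\end{theorem}
\begin{proof}
Let $\pi:G\longrightarrow G/H$ be the quotient map, and let $U\subseteq G$ be clopen. Since $H$ is CLP-proper by Theorem \ref{algebraic}, we can apply Lemma \ref{tube} to the clopen set $\{(h,g)\in H\times G:gh\notin U\}$. This shows that $G\setminus UH$ is clopen, hence $\pi[U]$ is clopen.

Now let $\FF$ be a non-empty family of non-empty clopen subsets of $G$ that is closed under finite intersections. Since $G/H$ is CLP-compact, the sets $\pi[U]$ for $U\in\FF$ have a common point $gH$. So the traces of the members of $\FF$ on $gH$ have the finite intersection property. Since $gH$ is homeomorphic to $H$, it follows that $\bigcap\FF\neq\varnothing$.
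\end{proof}

We will denote by $G_0$ the connected component of the identity in $G$. There are separable metrizable CLP-compact groups $G$ such that $G/G_0$ is not compact (see \cite{dikranjan}). Our last theorem shows that completeness rules them out. It relies on the following consequence of the zero-dimensional selection theorem in \cite{michael}.

\begin{theorem}[Michael]\label{michael}
Every continuous open map from a completely metrizable space onto a zero-dimensional compact Hausdorff space has a continuous right inverse.
\end{theorem}

\begin{theorem}
A completely metrizable topological group $G$ is CLP-compact if and only if $G/G_0$ is compact.
\end{theorem}
\begin{proof}
If $G/G_0$ is compact then $G$ is CLP-compact by Theorem \ref{extensions}. Conversely, assume that $G$ is CLP-compact and fix a complete compatible metric. By Lemma \ref{groupsubtraction}, the map $q=q_G$ is a continuous homomorphism onto the compact group $K=K(G)$. For an open $V\subseteq G$, let $V^\sharp=\inte(\cl(q[V]))$. Lemma \ref{nearlyopen} shows that $q[V]\subseteq V^\sharp$.

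First we will prove that $q$ is open, by the usual argument for the open mapping theorem. We claim that $q[V]\cap q[W]\neq\varnothing$ whenever $V$ and $W$ are open and $V^\sharp\cap W^\sharp\neq\varnothing$. Indeed, this hypothesis gives $x\in V$ such that $q(x)\in W^\sharp$. So it remains true when $V$ is replaced by an open neighborhood of $x$, which can be chosen of arbitrarily small diameter and with closure contained in $V$. Shrinking the two sets alternately, we obtain decreasing sequences of open sets $V_n$ and $W_n$ that converge to points $y\in V$ and $z\in W$ and satisfy $V_n^\sharp\cap W_n^\sharp\neq\varnothing$. If a clopen subset of $K$ separated $q(y)$ from $q(z)$, it would separate $V_n^\sharp$ from $W_n^\sharp$ for large $n$. So $q(y)=q(z)$, and the claim is proved.

Let $V$ be an open neighborhood of the identity. If $q(g)\in V^\sharp$ then the claim applies to $V$ and $Vg$, hence $q(g)\in q[V^{-1}V]$. So $q[V^{-1}V]$ contains the neighborhood $V^\sharp$ of the identity of $K$. It follows that $q$ is open.

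Let $Q$ be the kernel of $q$. By Theorem \ref{michael}, there is a continuous $s:K\longrightarrow G$ such that $q\circ s$ is the identity. After a translation, we can assume that $s$ maps the identity of $K$ to the identity of $G$. Then $g\mapsto s(q(g))^{-1}g$ is a retraction of $G$ onto $Q$, so every clopen subset of $Q$ is the trace of a clopen subset of $G$. But no clopen subset of $G$ separates two points of $Q$. Hence $Q$ is connected. Since $K$ is zero-dimensional we also have $G_0\subseteq Q$, so $Q=G_0$. As $q$ is open, $G/G_0$ is homeomorphic to $K$.
\end{proof}

\end{document}
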